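\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{amsfonts}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[The second boundary value problem]{Monge-Amp\`ere mass and \\ the second boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Weinkove showed that, in dimensions $n \ge 2$, the second boundary value problem for the prescribed affine mean curvature equation, Abreu's equation and related fourth order equations is solvable for every bounded right hand side. We give a simpler proof. The key step is to pair the equation with the solution of one linear Dirichlet problem, chosen so that the boundary term has a sign. This leads to bounds for the Hessian determinant which involve neither the boundary values of the convex function nor the curvature of the domain. The bounds survive truncation of the equation, and existence follows from Schauder's fixed point theorem.
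\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded, uniformly convex domain $\Omega \subset \mathbb{R}^n$, a function $f$ on $\Omega$ and an exponent $\theta \in [0,1/n)$. For a convex function $u$, put $d = \det D^2u$ and let $(U^{ij})$ be the cofactor matrix of $D^2u$. Critical points of the functional
$$u \mapsto \int_{\Omega} G(d) - \int_{\Omega} fu, \qquad G(d) = \begin{cases} d^{\theta}/\theta & \textrm{if } \theta>0, \\ \log d & \textrm{if } \theta=0, \end{cases}$$
satisfy the fourth order equation $U^{ij}w_{ij}=f$, where $w = G'(d) = d^{\theta-1}$. For $\theta = 1/(n+2)$ this equation prescribes the affine mean curvature of the graph of $u$. For $\theta=0$ it is Abreu's equation \cite{Ab} from toric K\"ahler geometry. The \emph{second boundary value problem} is
\begin{equation} \label{main}
\begin{split}
& U^{ij} w_{ij} = f, \quad w = G'(d) \quad \textrm{in } \Omega, \\
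& u = \varphi, \quad w = \psi \quad \textrm{on } \partial \Omega.
\end{split}
\end{equation}

Trudinger and Wang posed this problem in their work on the affine Plateau problem, and solved it for $f \le 0$ \cite{TW05, TW08}. Zhou \cite{Zhou} treated Abreu's equation, and Le \cite{Le13} allowed nonpositive $f \in L^p$ with $p>n$. The sign condition was removed by Chau and Weinkove \cite[Theorem 1.1]{CW}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Chau-Weinkove] \label{maintheorem}
Let $n \ge 2$, $\partial \Omega \in C^{3,1}$, $f \in L^{\infty}(\Omega)$, $\varphi \in C^{3,1}(\ov{\Omega})$ and $0< \psi \in C^{1,1}(\ov{\Omega})$. Then \eqref{main} has exactly one uniformly convex solution $u$ which belongs to $W^{4,p}(\Omega)$ for every $p \in (1, \infty)$.

This solution lies in $C^{4,\alpha}(\ov{\Omega})$, where $0<\alpha<1$, whenever $\partial \Omega \in C^{4,\alpha}$, $f \in C^{\alpha}(\ov{\Omega})$, $\varphi \in C^{4,\alpha}(\ov{\Omega})$ and $\psi \in C^{2,\alpha}(\ov{\Omega})$.
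\end{theorem}

The difficulty is to keep $w$ away from zero when $f$ is large and positive. Chau and Weinkove first bound $\sup |u|$. They use the concavity of the functional to compare $u$ with the Trudinger-Wang solution for $f=0$. They then expand the resulting boundary integrals in powers of the normal derivative of $u$, and use the positivity of the Gauss curvature of $\partial \Omega$ to absorb the lower order terms. The simplest earlier argument that we know is due to Le \cite[Lemmas 2.1 and 2.2]{Le16}. He replaces the Trudinger-Wang solution by two explicit comparison functions and also bounds the Monge-Amp\`ere mass $\int_{\Omega} d$, but keeps the concavity argument and the boundary expansion. Both papers obtain existence by Leray-Schauder degree theory.

We do not estimate $u$ as a first step. Instead we pair the equation with the solution $z \ge 0$ of the linear problem
\begin{equation} \label{z}
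U^{ij} z_{ij} = -d \quad \textrm{in } \Omega, \qquad z=0 \quad \textrm{on } \partial \Omega.
\end{equation}
If $0< m \le \min_{\partial \Omega} \psi$, then Green's formula and Aleksandrov's maximum principle give
$$m \int_{\Omega} d \le \int_{\Omega} d^{\theta} + \int_{\Omega} fz, \qquad z \le C \Big( \int_{\Omega} d \Big)^{1/n}.$$
For $n \ge 2$ these two inequalities bound $z$, and $m e^{-Cz}$ is then a lower barrier for $w$.

This estimate needs no comparison function for $u$, no concavity of the functional and no boundary curvature. It also applies when the relation between $d$ and $w$ is truncated. The solution operator of the truncated problem maps a ball into itself, so no homotopy or degree theory is needed.

We borrow the following from earlier work. The upper bound for $w$ is that of \cite[Lemma 3.1]{Le13}. The barrier corresponds to the test function $\log w - Mu$ of \cite{TW05} and \cite[Lemma 2.3]{CW}, with $-nz$ in the role of $u$. The use of $\int_{\Omega} d$ together with Aleksandrov's principle appears in \cite{Le16}, and applying that principle by duality is a classical way to estimate Green's functions (see \cite{FS}). The solution operator and the uniqueness argument are those of Trudinger and Wang \cite{TW05, TW08}.

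Apart from textbook material, we quote two results on second order equations: the global $C^{2,\alpha}$ estimate for the Monge-Amp\`ere equation \cite{TW08} and the global H\"older estimate for its linearization \cite{Le13}. Both assume two-sided bounds for $d$, and both are also used in \cite{CW, Le16}. We assume no result on the fourth order problem.

\begin{remark}
The proof also covers the more general functions $G$ considered in \cite{CW}; see Remark \ref{generalG}. We do not treat unbounded $f$. That case was studied in \cite[Theorem 2.5]{CW} and settled for $f \in L^p$, $p>n$, in \cite{Le16}.
\end{remark}

Section \ref{sectionproof} contains the whole proof, with Lemma \ref{lemmaz} as its main step. Section \ref{sectionfunctional} relates $z$ to the notion of properness in \cite{CW}.

Throughout, we write $L_u v = U^{ij} v_{ij}$ and sum over repeated indices. The outward unit normal of $\partial \Omega$ is $\nu$, and $U^{\nu\nu} = U^{ij} \nu_i \nu_j$. From now on the exponent $p$ lies in $(n, \infty)$, so that $W^{2,p}(\Omega) \subset C^1(\ov{\Omega})$.

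\section{Proof of Theorem \ref{maintheorem}} \label{sectionproof}

Assume the hypotheses of the first part of Theorem \ref{maintheorem}. The relation $w=G'(d)$ can be written $d = \Theta(w)$, where $\Theta(s) = s^{-1/(1-\theta)}$. This function is decreasing, and since $0 \le \theta<1/n$,
\begin{equation} \label{Theta}
s \Theta(s) \ge 1 \ \textrm{ for } 0< s \le 1, \qquad \Theta(s)^{-(n-1)/n} = o(s) \ \textrm{ as } s \to \infty.
\end{equation}
For $0<\ve<1$, let $\Theta_{\ve}: \mathbb{R} \to (0,\infty)$ be the continuous function which equals $\Theta$ on $[\ve, 1/\ve]$ and is constant on each side of this interval. It is nonincreasing and Lipschitz. We consider the truncated problem
\begin{equation} \label{truncated}
\begin{split}
& L_u w = f, \quad \det D^2u = \Theta_{\ve}(w) \quad \textrm{in } \Omega, \\
& u = \varphi, \quad w = \psi \quad \textrm{on } \partial \Omega,
\end{split}
\end{equation}
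for a convex function $u \in C^2(\ov{\Omega})$ and a function $w \in W^{2,p}(\Omega)$, which is not assumed to be positive. Our \emph{a priori} estimate says that for small $\ve$ the truncation has no effect.

\begin{theorem} \label{thmapriori}
There is a constant $\ve_0 \in (0,1)$, depending only on $n$, $\theta$, $\operatorname{diam} \Omega$, $\| f \|_{L^{\infty}(\Omega)}$, $\min_{\partial \Omega} \psi$ and $\max_{\partial \Omega} \psi$, such that every solution of \eqref{truncated} with $\ve \le \ve_0$ satisfies
$$\ve_0 \le w \le 1/\ve_0.$$
\end{theorem}

We use three standard facts, valid for any $u \in C^2(\ov{\Omega})$ with $D^2u>0$ on $\ov{\Omega}$. First, the Dirichlet problem for $L_u$, with bounded right hand side and boundary data in $C^{1,1}(\ov{\Omega})$, has a unique solution in $W^{2,p}(\Omega)$, the same for all $p$ \cite[Theorem 9.15]{GT}.

Second, since $\det (U^{ij}) = d^{n-1}$, Aleksandrov's maximum principle \cite[Theorem 9.1]{GT} takes the following form. If $v \in W^{2,p}(\Omega)$ and $L_u v \ge g$ on an open set $E \subset \Omega$, then
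\begin{equation} \label{ABP}
\sup_E v \le \sup_{\partial E} v + C_0 \big\| g \, d^{-(n-1)/n} \big\|_{L^n(E)}, \qquad C_0 = C_0(n, \operatorname{diam} \Omega).
\end{equation}

Third, if $v, \eta \in W^{2,p}(\Omega)$ and $\eta=0$ on $\partial \Omega$, then Green's formula holds:
\begin{equation} \label{Green}
\int_{\Omega} (v L_u \eta - \eta L_u v) = \int_{\partial \Omega} v \, U^{\nu\nu} \eta_{\nu}.
\end{equation}
For smooth $u$ we have $\partial_i U^{ij}=0$, and \eqref{Green} is the divergence theorem for the vector field $U^{ij}(v\eta_j - \eta v_j)$. The general case follows by approximating $u$ in $C^2(\ov{\Omega})$.

Now put
$$m = \min \big\{ 1, \min_{\partial \Omega} \psi \big\}, \qquad F = \| f\|_{L^{\infty}(\Omega)},$$
and let $(u,w)$ solve \eqref{truncated} with $\ve \le m/2$. The constants $C_1, C_2$ below depend only on the quantities listed in Theorem \ref{thmapriori}. In particular they are independent of $\ve$.

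\begin{lemma} \label{lemmaw}
We have $w \le C_1$.
\end{lemma}

\begin{proof}
Let $W = \max_{\ov{\Omega}} w$. As $W \ge m > \ve$, we have $d \ge \Theta_{\ve}(W) \ge \Theta(W)$. So \eqref{ABP} gives
$$W \le \max_{\partial \Omega} \psi + C_0 F |\Omega|^{1/n} \, \Theta(W)^{-(n-1)/n},$$
and this bounds $W$ by \eqref{Theta}.
\end{proof}

We come to the main step.

\begin{lemma} \label{lemmaz}
The solution $z \in W^{2,p}(\Omega)$ of \eqref{z} satisfies $0 \le z \le C_2$.
\end{lemma}

\begin{proof}
Let $V = \int_{\Omega} d$. Apply \eqref{ABP} to $-z$ with $g=0$, and to $z$ with $g=-d$. This gives
\begin{equation} \label{zV}
0 \le z \le C_0 V^{1/n}.
\end{equation}
In particular $z_{\nu} \le 0$ on $\partial \Omega$. By \eqref{Green} with $v = w-m$ and $\eta=z$,
\begin{equation} \label{key}
\int_{\Omega} (m-w) d - \int_{\Omega} fz = \int_{\partial \Omega} (\psi - m) U^{\nu\nu} z_{\nu} \le 0.
\end{equation}
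Where $w \ge m/2$ we have $d \le \Theta(m/2)$. Hence $(w-m/2)d \le C_1 \Theta(m/2)$ on all of $\Omega$, and \eqref{zV} and \eqref{key} yield
\begin{equation} \label{mass}
\frac{m}{2} V \le \int_{\Omega} \Big( w - \frac{m}{2} \Big) d + \int_{\Omega} fz \le |\Omega| \Big( C_1 \Theta(m/2) + C_0 F V^{1/n} \Big).
\end{equation}
Since $n \ge 2$, this bounds $V$. Then \eqref{zV} bounds $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmapriori}]
Take $\ve_0 = \min \{ m/2, \, 1/C_1, \, m e^{-FC_2} \}$ and let $\ve \le \ve_0$. The upper bound is Lemma \ref{lemmaw}. For the lower bound, put $h = m e^{-Fz}$. By Lemma \ref{lemmaz} we have $\ve_0 \le h \le 1$, so it suffices to show that $E = \{ x \in \Omega : w(x)<h(x) \}$ is empty. On $E$,
$$d = \Theta_{\ve}(w) \ge \Theta_{\ve}(h) = \Theta(h) \ge 1/h$$
by \eqref{Theta}, and therefore
$$L_u h = F h d + F^2 h \, U^{ij} z_i z_j \ge F \ge L_u w.$$
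Since $h = m \le w$ on $\partial \Omega$, we have $h \le w$ on $\partial E$. Now \eqref{ABP} gives $h \le w$ in $E$, so $E$ is empty.
\end{proof}

To pass from Theorem \ref{thmapriori} to Theorem \ref{maintheorem} we need the two second order results mentioned in the introduction. We state them for our fixed $\Omega$, $\varphi$, $\psi$ and $f$.

\begin{enumerate}
\item[(R1)] (Trudinger-Wang \cite[Theorem 1.1]{TW08}, applied to the Aleksandrov solution \cite[Theorem 1.6.2]{Gut}.) Let $\beta \in (0,1)$, $g \in C^{\beta}(\ov{\Omega})$ and $g \ge \lambda>0$. Then the problem $\det D^2u = g$ in $\Omega$, $u=\varphi$ on $\partial \Omega$ has a unique convex solution $u \in C^{2,\beta}(\ov{\Omega})$. Its norm is bounded in terms of $n$, $\beta$, $\lambda$, $\Omega$, $\varphi$ and an upper bound for $\| g\|_{C^{\beta}(\ov{\Omega})}$.

\item[(R2)] (Le \cite[Theorem 1.4]{Le13}, building on Caffarelli-Guti\'errez \cite{CG}; the estimate is displayed in \cite[Theorem 3.1]{Le20}.) Let $0<\lambda \le \Lambda$. There are $\beta \in (0,1)$ and $R>0$, depending only on $n$, $\lambda$, $\Lambda$, $\Omega$, $\varphi$, $\psi$ and $\| f\|_{L^n(\Omega)}$, with the following property. Suppose that $u \in C^2(\ov{\Omega})$ is convex, with $\lambda \le \det D^2 u \le \Lambda$ in $\Omega$ and $u = \varphi$ on $\partial \Omega$. Then the solution of $L_u w = f$ in $\Omega$, $w=\psi$ on $\partial \Omega$ satisfies $\| w\|_{C^{\beta}(\ov{\Omega})} \le R$.
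\end{enumerate}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
\emph{Existence.} Fix $\ve=\ve_0$. Let $\beta$ and $R$ be given by (R2) with $\lambda = \Theta(1/\ve)$ and $\Lambda = \Theta(\ve)$. The ball
$$B = \{ v \in C^{\beta}(\ov{\Omega}) : \| v\|_{C^{\beta}(\ov{\Omega})} \le R \}$$
is a compact convex subset of $C^0(\ov{\Omega})$. Given $v \in B$, let $u$ be the function provided by (R1) for $g = \Theta_{\ve}(v)$. Define $Tv$ to be the solution $w$ of $L_u w=f$ with boundary values $\psi$. Since $\lambda \le \Theta_{\ve} \le \Lambda$, (R2) shows that $T$ maps $B$ into $B$.

To see that $T$ is continuous, let $v_k \to v$ uniformly in $B$. The corresponding $u_k$ are bounded in $C^{2,\beta}(\ov{\Omega})$. By compactness and the uniqueness in (R1), they converge to $u$ in $C^2(\ov{\Omega})$. Thus
$$L_{u_k}(Tv_k - Tv) = (L_u - L_{u_k}) Tv \to 0 \quad \textrm{in } L^n(\Omega),$$
and $Tv_k \to Tv$ uniformly by \eqref{ABP}.

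By Schauder's theorem \cite[Theorem 11.1]{GT}, $T$ has a fixed point $w$. With the corresponding $u$ it solves \eqref{truncated}. Theorem \ref{thmapriori} gives $\Theta_{\ve}(w) = \Theta(w)$, so $u$ solves \eqref{main}. Here $w \in W^{2,p}(\Omega)$ for all $p$, and $u \in C^{2,\beta}(\ov{\Omega})$ is uniformly convex because $d \ge \lambda$.

\medskip
\emph{Regularity.} This is the usual bootstrap. Near a boundary point, flatten $\partial \Omega$ by a $C^{3,1}$ change of variables $y=y(x)$, and let $v(y) = (u-\varphi)(x)$. Then $v=0$ on $\{ y^n=0\}$ and
\begin{equation} \label{flat}
\det \big( v_{kl} \, y^k_i y^l_j + v_k \, y^k_{ij} + \varphi_{ij} \big) = \Theta(w).
\end{equation}
The functions $y^k_i$, $y^k_{ij}$, $\varphi_{ij}$ and $\Theta(w)$ lie in every $W^{2,p}$, and hence in $C^{1,\beta}$. The Schauder estimates for tangential difference quotients therefore give $v_r \in C^{2,\beta}$ for $r<n$. The left side of \eqref{flat} is affine in $v_{nn}$ with positive coefficient. Solving for $v_{nn}$, we find $v \in C^{3,\beta}$.

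Differentiating \eqref{flat} now gives uniformly elliptic equations $a^{kl}(v_r)_{kl} = b_r$ with $a^{kl} \in C^{1,\beta}$ and $b_r \in W^{1,p}$. For $r<n$ the function $v_r$ vanishes on $\{ y^n=0\}$, so $v_r \in W^{3,p}$ by \cite[Theorem 9.19]{GT} and a cutoff. Solving again for $v_{nn}$ gives $v \in W^{4,p}$. The same argument applies at interior points, and so $u \in W^{4,p}(\Omega)$ for every $p$.

In particular $u \in C^{3,\alpha}(\ov{\Omega})$ for all $\alpha \in (0,1)$. Under the hypotheses of the second part of the theorem, the equation $L_u w=f$ then gives $w \in C^{2,\alpha}(\ov{\Omega})$ \cite[Theorem 6.14]{GT}. We may take $y \in C^{4,\alpha}$, so that $a^{kl}, b_r \in C^{1,\alpha}$. Hence $v_r \in C^{3,\alpha}$ for $r<n$, and as before $u \in C^{4,\alpha}(\ov{\Omega})$.

\medskip
\emph{Uniqueness.} We use the concavity argument of \cite[Lemma 7.1]{TW08}. Let $u, \tilde{u} \in W^{4,p}(\Omega)$ be uniformly convex solutions, and put $\eta = u - \tilde{u}$. Write \eqref{Green} for $L_u$ with $v=w$ and for $L_{\tilde{u}}$ with $v = \tilde{w}$, and subtract:
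\begin{equation} \label{unique}
\int_{\Omega} (w U^{ij} - \tilde{w} \tilde{U}^{ij}) \eta_{ij} = \int_{\partial \Omega} \psi \, (U^{\nu\nu} - \tilde{U}^{\nu\nu}) \eta_{\nu}.
\end{equation}
The numbers $U^{\nu\nu}$ and $\tilde{U}^{\nu\nu}$ are the determinants of the restrictions of $D^2u$ and $D^2 \tilde{u}$ to the tangent space of $\partial \Omega$. Since $\eta=0$ on $\partial \Omega$, the first restriction minus the second is $\eta_{\nu} \mathrm{II}$, where $\mathrm{II} \ge 0$ is the second fundamental form. The determinant is increasing on positive definite matrices, so the right side of \eqref{unique} is nonnegative.

The integrand on the left is $\gamma'(1) - \gamma'(0)$, where $\gamma(t) = G(\det A_t)$ and $A_t = D^2 \tilde{u} + t D^2 \eta$. If $\lambda_1, \ldots, \lambda_n$ are the eigenvalues of $A_t^{-1/2} (D^2 \eta) A_t^{-1/2}$, then
$$\gamma''(t) = (\det A_t)^{\theta} \Big( \theta \big( \textstyle\sum \lambda_i \big)^2 - \sum \lambda_i^2 \Big) \le (n\theta-1) (\det A_t)^{\theta} \sum \lambda_i^2.$$
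So this integrand is negative wherever $D^2 \eta \neq 0$. It follows that $\eta$ is affine. As it vanishes on $\partial \Omega$, we conclude that $u = \tilde{u}$.
\end{proof}

We close the section with the extension to other functions $G$.

\begin{remark} \label{generalG}
Let $G$ be smooth on $(0,\infty)$ with $G'>0$. Conditions (A1)--(A3) of \cite{CW} say that $d^{1-1/n}G'(d)$ is nonincreasing and tends to infinity as $d \to 0$, and that $dG'(d)$ has a positive lower bound for $d \ge 1$. Under these conditions $G'$ is a decreasing diffeomorphism of $(0,\infty)$. Its inverse $\Theta$ satisfies \eqref{Theta}, except that the first inequality becomes $s\Theta(s) \ge c$ for some $c \in (0,1]$. The proofs of existence and regularity then apply with $F = \| f\|_{L^{\infty}(\Omega)}/c$.

For uniqueness, the monotonicity of $d^{1-1/n}G'(d)$ gives
$$\gamma''(t) \le (\det A_t) \, G'(\det A_t) \Big( \tfrac{1}{n} \big( \textstyle\sum \lambda_i \big)^2 - \sum \lambda_i^2 \Big) \le 0,$$
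with strict inequality unless all $\lambda_i$ are equal. So \eqref{unique} forces $D^2u = \mu D^2 \tilde{u}$, where $\mu = (d/\tilde{d})^{1/n} \in C^1(\ov{\Omega})$ equals $1$ on $\partial \Omega$. The symmetry of third derivatives gives $\mu_k \tilde{u}_{ij} = \mu_j \tilde{u}_{ik}$. Contracting with the inverse of $(\tilde{u}_{ij})$, we get $(n-1)\mu_k=0$. Hence $\mu \equiv 1$ and $u=\tilde{u}$.
\end{remark}

\section{Monge-Amp\`ere mass and properness} \label{sectionfunctional}

This section is not needed for the proof. It explains how $z$ is related to the quantities studied in \cite{CW}.

Let $u$ be the solution given by Theorem \ref{maintheorem}. Since $L_u u = nd$, the function $u+nz$ is annihilated by $L_u$ and equals $\varphi$ on $\partial \Omega$. The maximum principle and Lemma \ref{lemmaz} give
$$\min_{\partial \Omega} \varphi - nC_2 \le u \le \max_{\partial \Omega} \varphi.$$
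So the bound for $\sup |u|$, with which the earlier proofs begin, is here a by-product, and it involves no derivatives of $\varphi$. The two-sided bound for $\det D^2u$ given by Theorem \ref{thmapriori} does not involve $\varphi$ at all.

Suppose now that $\varphi=0$, so that $z = -u/n$. In this case Chau and Weinkove \cite[Section 3]{CW} associate to \eqref{main} the functional
$$\mathcal{F}(u) = \int_{\Omega} G(d) - \int_{\Omega} fu - \frac{1}{n} \int_{\partial \Omega} K \psi \, u_{\nu}^n,$$
where $K$ is the Gauss curvature of $\partial \Omega$. Their properness condition expresses that the last term, which has degree $n$ in $u$, dominates the linear term. Since $U^{\nu\nu} = K u_{\nu}^{n-1}$, formula \eqref{Green} with $\eta=z$, applied to $v=w$ and to $v=1$, becomes
$$\frac{d}{dt} \Big|_{t=1} \mathcal{F}(tu) = 0 \qquad \textrm{and} \qquad \frac{1}{n} \int_{\partial \Omega} K u_{\nu}^n = \int_{\Omega} d.$$
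Thus \eqref{mass} is the same comparison of degrees, with the Monge-Amp\`ere mass in place of the boundary integral. For general $\varphi$, the scaling $u \mapsto tu$ does not preserve the boundary values, and variation in the direction $-z$ takes over its role.

When $n=1$, both sides of \eqref{mass} are linear in $V$, and the inequality gives a bound only for small $f$. This agrees with the nonexistence of solutions in dimension one for large positive $f$ \cite{TW05, TW08, CW}.

\end{document}
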